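\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\shD}{\mathscr{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mot}{\mathrm{mot}}

\title{Bernstein-Sato ideals and general substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

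\begin{abstract}
We substitute general forms of degree at least three in $n$ variables into an arbitrary weighted homogeneous polynomial $g$, obtaining a form $f$ of degree $d$. We prove that the $b$-function of $f$ is divisible by the product of $\prod_{k=n}^{n+d-1}(s+k/d)$ and the $b$-function of $g$ in codimension less than $n$. No assumption is made on the singularities of $g$, and multiplicities add when the two factors share a root. The same holds for Bernstein-Sato ideals of tuples.

It follows that the strong monodromy conjecture with multiplicities, in its multivariable topological and motivic forms, passes from $g$ to $f$. In particular it holds for determinants and Pfaffians of general matrices of such forms.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Bernstein-Sato ideals and general substitutions}
Let $\bff=(f_1,\dots,f_r)$ be a tuple of regular functions on a smooth complex variety $X$. Its Bernstein-Sato ideal is
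\[
B_\bff=\{b\in\C[\bs]\mid b\,\bff^\bs\in\shD_X[\bs]\bff^{\bs+\one}\},
\]
where $\bs=(s_1,\dots,s_r)$ and $\bff^\bs=\prod_if_i^{s_i}$. Let $b_\bff$ be the greatest common divisor of its elements, and define $b_{\bff,x}$ in the same way for the germ at $x$. Polynomials in $\bs$ are considered up to nonzero constants. By Sabbah \cite{Sab}, $B_\bff$ contains a nonzero product of polynomials of degree one, so $b_\bff$ is also such a product. For $r=1$ it is the $b$-function.

Suppose that $X=\C^n$ and that $f_i$ is homogeneous of degree $d_i>0$. Put
\[
\bd=(d_1,\dots,d_r),\qquad d=d_1+\dots+d_r,\qquad \lambda_k=\bd\cdot\bs+k.
\]
Wu \cite{Wu} showed that $\lambda_n,\dots,\lambda_{n+d-1}$ divide $b_\bff$ when $\bff$ is a complete factorization of an essential irreducible hyperplane arrangement. Davis and Yang \cite{DY} have since proved the $n/d$ conjecture of \cite{BMT} for all factorizations of arrangements; see also \cite{Wu26}. For a generic arrangement with $d>n$, Walther's formula \cite{Wal}, completed by Saito \cite{Sai06}, reads
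\[
b_f(s)=(s+1)^{n-1}\prod_{k=n}^{2d-2}(s+k/d).
\]
Here the first factor is the $b$-function away from the origin, and the contribution of the origin is multiplied onto it. We show that this pattern persists for arbitrary singularities.

Fix $n\ge2$. Let $V=\C^N$ have coordinates $z_1,\dots,z_N$ of integer weights
\[
e_1,\dots,e_N\ge3.
\]
Let $\bg=(g_1,\dots,g_r)$ be any tuple of nonconstant weighted homogeneous polynomials on $V$, of weighted degrees $d_1,\dots,d_r$. Choose forms $\phi_j$ of degree $e_j$ on $X=\C^n$, and set
\[
\phi=(\phi_1,\dots,\phi_N),\qquad \bff=\bg\circ\phi .
\]
\emph{General} means that $\phi$ lies in a suitable dense Zariski open subset of the space of all such maps. Let $B^{<n}_\bg$ be the ideal of those $b$ for which $b\,\bg^\bs\in\shD_V[\bs]\bg^{\bs+\one}$ holds outside a closed subset of $V$ of codimension at least $n$. Let $b^{<n}_\bg$ be its greatest common divisor. If $n>N$, this is just $b_\bg$.

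We call $\bg$ \emph{holonomic} if $V$ is a finite union of smooth locally closed subvarieties whose tangent spaces are spanned by the vector fields logarithmic along $g=\prod_ig_i$.

\begin{theorem}\label{thm:main}
Let $\phi$ be general.
\begin{enumerate}
\item Every element of $B_\bff$ is divisible by
\[
b^{<n}_\bg\cdot\prod_{k=n}^{n+d-1}\lambda_k .
\]
\item If $\bg$ is holonomic, then $b_\bff$ equals this product times a product of distinct factors $\lambda_k$ with $k\ge n+d$.
\end{enumerate}
\end{theorem}

For $r=1$ and holonomic $g$, this gives all roots of $b_f$ greater than $-1-n/d$, with their multiplicities.

\begin{example}
Take $N=r=1$ and $g=z_1$. For $n=2$ and $e_1=3$ we have $b_f=(s+1)\cdot(s+\frac23)(s+1)(s+\frac43)$, so the range of $k$ cannot be enlarged. For $e_1=2$ we would have $b_f=(s+1)(s+\frac n2)$, so the bound on the weights cannot be lowered.
\end{example}

\subsection{The Monodromy Conjecture with multiplicities}
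Let $\mu\colon Y\to X$ be a log resolution of $f=\prod_if_i$ which is an isomorphism over $f\neq0$, and let $E_i$ be the components of $(f\circ\mu=0)$. Let $\ba_i\in\Z^r_{\ge0}$ be the vector of orders of $\bff$ along $E_i$, and let $\nu_i-1$ be the order of $K_{Y/X}$. Write $E_I^\circ$ for the set of points lying on exactly the $E_i$ with $i\in I$. The local topological zeta function is
\[
Z_{\bff,x}(\bs)=\sum_I\chi\big(E_I^\circ\cap\mu^{-1}(x)\big)\prod_{i\in I}\frac1{\ba_i\cdot\bs+\nu_i},
\]
and the motivic zeta function is
\[
Z^\mot_\bff=\sum_I[E_I^\circ\to X]\prod_{i\in I}\frac{(\LL-1)\LL^{-\nu_i}T^{\ba_i}}{1-\LL^{-\nu_i}T^{\ba_i}}
\in K_0(\mathrm{Var}_X)[\LL^{-1}][[T_1,\dots,T_r]].
\]
Neither depends on $\mu$. We say that such a series is \emph{bounded by} $b\in\C[\bs]$ if it becomes a polynomial after multiplication by some product $\prod_j(1-\LL^{-\kappa_j}T^{\mathbf c_j})$ for which $\prod_j(\mathbf c_j\cdot\bs+\kappa_j)$ divides $b$.

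\begin{conj}\label{conj}
For every point $x$:
\begin{enumerate}
\item[(a)] $b_{\bff,x}$ vanishes on every polar hyperplane of $Z_{\bff,x}$;
\item[(b)] more strongly, $b_{\bff,x}Z_{\bff,x}$ is a polynomial.
\end{enumerate}
\end{conj}

Part (a) is the strong monodromy conjecture of Igusa and Denef--Loeser \cite{DL}, in the multivariable form of Budur \cite{Bud}. Part (b) is the version with multiplicities. Part (a) is known for arrangements \cite{DY}. For $r=1$ it is also known for plane curves \cite{Loe} and for poles of order at least $n-1$ \cite{Est}. Cones over hypersurfaces with isolated weighted homogeneous singularities are treated in \cite{BV,Sai26}. Closest in spirit to this paper is the work of Budur and van der Veer \cite{BvdV} on log generic polynomials, where a general divisor of large degree is added on a resolution.

\begin{theorem}\label{thm:smc}
Let $\phi$ be general.
\begin{enumerate}
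\item If Conjecture \ref{conj}(a), respectively (b), holds for $\bg$ at all points outside a closed subset of codimension at least $n$, then it holds for $\bff$ at the origin.
\item If $Z^\mot_\bg$ is bounded by $b^{<n}_\bg$ over the complement of a closed $\C^*$-stable subset of codimension at least $n$, then $Z^\mot_\bff$ is bounded by $b_\bff$.
\end{enumerate}
\end{theorem}

This is a transfer theorem, and it does not prove Conjecture \ref{conj} in general. It becomes unconditional whenever the conjecture is known for $\bg$. For example, by \cite{DY}, part (a) holds at the origin for the general pullback of any factorization of any central arrangement. Here is a case with multiplicities.

\begin{coro}\label{cor:det}
Let $f$, of degree $d$, be the determinant of a general or general symmetric $m\times m$ matrix, or the Pfaffian of a general skew-symmetric $2m\times2m$ matrix. Assume that the matrix is homogeneous, with entries forms of degrees at least three in $n\ge2$ variables. Let $b^\circ$ be, respectively,
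\[
\prod_{\substack{1\le i\le m\\ i^2<n}}(s+i),\qquad
\prod_{\substack{1\le i\le m\\ i(i+1)<2n}}\Big(s+\frac{i+1}2\Big),\qquad
\prod_{\substack{1\le i\le m\\ i(2i-1)<n}}(s+2i-1).
\]
Then $b_f=b^\circ\cdot\prod_{k\in S}(s+k/d)$ for a finite set $S\subseteq\Z_{\ge n}$ containing $n,\dots,n+d-1$. Moreover, $b_fZ_{f,0}$ is a polynomial and $Z^\mot_f$ is bounded by $b_f$.
\end{coro}

\subsection{}
As in \cite{Loe,Wal}, roots are detected by showing that a certain form is not exact. We observe that exactness for the generic map implies exactness for every map, however degenerate. For suitable cubic maps, integration is an explicit convolution with a Kummer module, of the kind used by Katz \cite{Kat}. These two steps occupy Section \ref{sec:exact}. We prove Theorem \ref{thm:main} in Section \ref{sec:bs}, and we turn to zeta functions in Section \ref{sec:zeta}.

\section{Exact sections of pullbacks}\label{sec:exact}

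In this section $K$ is a field of characteristic zero, and $\cN$ is an arbitrary left module over the Weyl algebra $K\langle z_1,\dots,z_N,\partial_1,\dots,\partial_N\rangle$. We do not assume that $\cN$ is finitely generated.

Let $K'\supseteq K$ be a field, and let $\psi=(\psi_1,\dots,\psi_N)$ be polynomials over $K'$ in $n-1$ variables $x'$. On $\psi^*\cN=K'[x']\otimes_{K[z]}\cN$ the derivatives act by the chain rule:
\[
\partial_{x_i}(p\otimes v)=\frac{\partial p}{\partial x_i}\otimes v+\sum_jp\frac{\partial\psi_j}{\partial x_i}\otimes\partial_jv .
\]
An element of $\psi^*\cN$ is \emph{exact} if it lies in $\sum_i\partial_{x_i}(\psi^*\cN)$.

\subsection{Specialization}
Let $P$ be the affine space of all $\psi$ with $\deg\psi_j\le e_j$, and let $\Psi\colon P\times\A^{n-1}\to V$ be the universal map. The module
\[
\Psi^*\cN=K[P][x']\otimes_{K[z]}\cN
\]
carries derivatives both in $x'$ and in the coordinates of $P$. Exactness in $\Psi^*\cN$ refers to the $\partial_{x_i}$ only.

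\begin{lemma}\label{lm:spec}
Let $w\in\cN$. If $\Delta\otimes w$ is exact for some nonzero $\Delta\in K[P]$, then $1\otimes w$ is exact in $\psi^*\cN$ for every $K'$ and every $\psi\in P(K')$.
\end{lemma}

\begin{proof}
Write $\Delta\cdot(1\otimes w)=\sum_i\partial_{x_i}v_i$. Let $\delta$ be a monomial in the derivatives along $P$, of least possible order, such that $(\delta\Delta)(\psi)\ne0$. Apply $\delta$, which commutes with the $\partial_{x_i}$, and then change base along $K[P]\to K'$. By the Leibniz rule and minimality, the left side becomes $(\delta\Delta)(\psi)\otimes w$. The right side remains exact, because the $\partial_{x_i}$ are $K[P]$-linear.
\end{proof}

\subsection{Visible sections}
We call $w\in\cN$ \emph{visible} if, after renumbering the $z_j$, there is a $c$ with $1\le c\le\min(N,n-1)$ such that $w$ is not killed by any nonzero element of the commutative ring
\[
A=K[\partial_1,\dots,\partial_c,z_{c+1},\dots,z_N].
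\]
The \emph{support} of $w$ is the zero locus of its annihilator in $K[z]$.

\begin{lemma}\label{lm:vis}
If the support of $w$ is nonempty, of codimension $c$ with $1\le c\le n-1$, then $w$ is visible.
\end{lemma}

\begin{proof}
Renumber so that $z_{c+1},\dots,z_N$ are algebraically independent on a component of the support of codimension $c$. Let $\Omega$ be an algebraic closure of $K(z_{c+1},\dots,z_N)$. Then $\Omega\otimes_{K[z_{c+1},\dots,z_N]}\cN$ is a module over the Weyl algebra of $\A^c_\Omega$, and the image of $w$ in it is nonzero with finite support. By Kashiwara's equivalence \cite[Theorem 1.6.1]{HTT}, this image generates a direct sum of delta modules. Such a sum is free over $\Omega[\partial_1,\dots,\partial_c]\supseteq A$.
\end{proof}

\begin{prop}\label{prop:key}
If $w$ is visible, then there are a field $K'\supseteq K$ and a map $\psi$ over $K'$, with all $\deg\psi_j\le3$, such that $1\otimes w$ is not exact in $\psi^*\cN$.
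\end{prop}

\begin{proof}
\emph{Step 1: a partial Fourier transform.}
Write $\xi_j$ for $\partial_j$ viewed as an element of $A$. Put $\tau=\xi_1$ and $a_j=\xi_j/\xi_1$ for $j\le c$. The fraction field of $A$ is then $L(\tau)$, where
\[
L=K(a_2,\dots,a_c,z_{c+1},\dots,z_N).
\]
Let $\cN_1=L(\tau)\otimes_A\cN$. The image of $w$ in $\cN_1$ is nonzero. For $j\le c$, the action of $z_j$ extends to $\cN_1$ by $z_j(\rho v)=\rho z_jv-(\partial\rho/\partial\xi_j)v$. Define
\[
\zeta(v)=\sum_{j=1}^ca_j\cdot(z_jv).
\]
Since $\sum_j\xi_j\,\partial/\partial\xi_j=\tau\,d/d\tau$ on $L(\tau)$, the operator $\zeta$ is $L$-linear and satisfies
\begin{equation}\label{eq:zeta}
\zeta(\rho v)=\rho\,\zeta(v)-\rho'v,\qquad \rho'=d\rho/d\tau .
\end{equation}

\emph{Step 2: moments.}
Let $l=n-c\ge1$. Choose $m_1\in\{2,3\}$, let $m_2=\dots=m_l=2$, and set
\[
h=y_1^{m_1}+\dots+y_l^{m_l},\qquad \gamma=\frac1{m_1}+\dots+\frac1{m_l}.
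\]
Define a $K$-linear map $\langle\cdot\rangle\colon K[y]\to K[\tau^{-1}]$ by
\[
\Big\langle\prod_iy_i^{m_i\beta_i}\Big\rangle=\prod_i(1/m_i)_{\beta_i}\,\tau^{-\beta_i},
\qquad (t)_\beta=t(t+1)\cdots(t+\beta-1),
\]
and by zero on all other monomials. This is an algebraic version of $\tau^\gamma\int qe^{-\tau h}dy$. Checking on monomials gives
\begin{equation}\label{eq:mom}
\langle\partial_{y_i}q\rangle=\tau\langle q\,\partial_{y_i}h\rangle,
\qquad
\langle hq\rangle=-\langle q\rangle'+\gamma\tau^{-1}\langle q\rangle .
\end{equation}

\emph{Step 3: the map and its integral.}
Let a new variable $\varepsilon$ act on $\cN_1$ by $\zeta+\gamma\tau^{-1}$. Put $K'=L(\varepsilon)$ and $\cN_2=K'\otimes_{L[\varepsilon]}\cN_1$. By \eqref{eq:zeta} and \eqref{eq:mom},
\begin{equation}\label{eq:eps}
\varepsilon\cdot(\langle q\rangle v)=\langle q\rangle\zeta(v)+\langle hq\rangle v .
\end{equation}
Name the $n-1$ source variables $x_2,\dots,x_c,y_1,\dots,y_l$, and define $\psi$ over $K'$ by
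\[
\psi_1=\varepsilon-\sum_{j=2}^ca_jx_j-h(y),\qquad
\psi_j=x_j\ \ (2\le j\le c),\qquad
\psi_j=z_j\in K'\ \ (j>c).
\]
Let $I\colon K'[x,y]\otimes_K\cN\to\cN_2$ be the $K'$-linear map with
\[
I(x^\alpha q\otimes v)=\langle q\rangle z^\alpha v,
\qquad q\in K[y],\quad z^\alpha=z_2^{\alpha_2}\cdots z_c^{\alpha_c}.
\]
We claim that $I(\psi_jp\otimes v)=I(p\otimes z_jv)$ for all $j$. This is immediate for $j\ge2$. For $j=1$, equation \eqref{eq:eps} gives
\[
I(\psi_1x^\alpha q\otimes v)=\langle q\rangle\Big(\zeta-\sum_{j=2}^ca_jz_j\Big)z^\alpha v=\langle q\rangle z^\alpha z_1v .
\]
Hence $I$ descends to $\psi^*\cN$. It kills exact elements, because
\begin{align*}
I\big(\partial_{x_j}(x^\alpha q\otimes v)\big)&=\langle q\rangle(\xi_j-a_j\xi_1)z^\alpha v=0,\\
I\big(\partial_{y_i}(x^\alpha q\otimes v)\big)&=\big(\langle\partial_{y_i}q\rangle-\tau\langle q\,\partial_{y_i}h\rangle\big)z^\alpha v=0 .
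\end{align*}

\emph{Step 4: one of the two choices of $m_1$ works.}
The element $I(1\otimes w)$ is the image of $w$ in $\cN_2$. By \eqref{eq:zeta}, $\nabla=-\zeta$ is a connection on the $L(\tau)$-vector space $\cN_1$. Let $W\ne0$ be the differential module generated by $w$. Neither $\nabla$ nor $W$ depends on $m_1$.

Suppose that $I(1\otimes w)=0$. Then $w$ is killed by a nonzero polynomial in $\nabla-\gamma\tau^{-1}$ with coefficients in $L$. Thus $(W,\nabla-\gamma\tau^{-1})$ is a quotient of a connection with constant coefficients. Such a connection, and hence each of its quotients, is trivial over $L((\tau))$. Therefore $W\otimes L((\tau))$ has a basis killed by $\nabla-\gamma\tau^{-1}$.

The two choices of $m_1$ give values of $\gamma$ that differ by $1/6$. If $I(1\otimes w)$ vanished for both, the entries of the matrix relating the two bases would be Laurent series satisfying $\tau\rho'=\pm\rho/6$. They would all be zero, which is absurd.
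\end{proof}

\begin{coro}\label{cor:key}
If $w$ is visible and $0\ne\Delta\in K[P]$, then $\Delta\otimes w$ is not exact in $\Psi^*\cN$.
\end{coro}

\begin{proof}
Since all $e_j\ge3$, the map of Proposition \ref{prop:key} is a point of $P(K')$. Now apply Lemma \ref{lm:spec}.
\end{proof}

\section{Bernstein-Sato ideals of general substitutions}\label{sec:bs}

\subsection{The functional equation on an affine chart}
Write $x_0,\dots,x_{n-1}$ for the coordinates of $X$, and $x'=(x_1,\dots,x_{n-1})$. The next lemma holds for a homogeneous tuple $\bff$ over any field of characteristic zero. Like the arguments of \cite{Wal} and \cite[\S5.3]{Wu}, it rests on the Euler relation.

\begin{lemma}\label{lm:euler}
Let $b\in B_\bff$ and $n\le k<n+d$. Then there is a polynomial $p(x',\bs)$ such that, after setting $x_0=1$,
\[
b\,\bff^\bs\equiv\lambda_k\,p\,\bff^{\bs+\one}
\]
modulo $x'$-derivatives of elements of the form $q(x',\bs)f^{-j}\bff^\bs$ with $q$ a polynomial.
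\end{lemma}

\begin{proof}
We have $x_0^{k-n}b\,\bff^\bs=Q\bff^{\bs+\one}$ for an operator $Q$, which we may take homogeneous of degree $k-n-d$. Moving the derivatives to the left, write
\[
Q=\sum_{j\ge0}\partial_{x_0}^j\,p_j(x,\bs)+\sum_{i\ge1}\partial_{x_i}Q_i,
\]
where $p_j$ is homogeneous in $x$ of degree $k-n-d+j$. As $k<n+d$, we have $p_0=0$.

If $v$ is homogeneous of degree $\kappa$, then on $x_0=1$
\[
\partial_{x_0}v=\kappa v-\sum_{i\ge1}x_i\partial_{x_i}v\equiv(\kappa+n-1)v .
\]
The element $p_j\bff^{\bs+\one}$ has degree $\lambda_{k+j}-n$. Hence
\[
\partial_{x_0}^j(p_j\bff^{\bs+\one})\equiv\lambda_k\lambda_{k+1}\cdots\lambda_{k+j-1}\,p_j\bff^{\bs+\one},
\]
and every term with $j\ge1$ contains the factor $\lambda_k$.
\end{proof}

\subsection{Multiplicities and supports}
Consider the $\shD_V[\bs]$-modules
\[
\cM_1=\shD_V[\bs]\bg^{\bs+\one}\ \subseteq\ \cM_0=\shD_V[\bs]\bg^\bs\ \subseteq\ \cM=\C[z,g^{-1},\bs]\bg^\bs,
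\]
and let $u$ be the class of $\bg^\bs$ in $\cM_0/\cM_1$. Fix a hyperplane $H=(\pi=0)$ in $\C^r$, and complete $\pi$ to affine coordinates $\pi,\sigma_2,\dots,\sigma_r$. Put
\[
K=\C(\sigma_2,\dots,\sigma_r),\qquad R=\C[\bs]_{(\pi)}=K[\pi]_{(\pi)} .
\]
A subscript $R$ denotes localization.

By Maisonobe \cite{Mai}, $\cM_0/\cM_1$ is relative holonomic: the components of its relative characteristic variety are products of a conic Lagrangian and a subvariety of $\C^r$. The same is true of its submodules; see \cite[\S2.3 and \S3.1]{Wu}. Projecting to $V\times\C^r$, we see that the annihilator of $\pi^ju$ in $\C[z,\bs]$ defines a finite union of irreducible products $Z_i\times S_i$. Each $S_i$ is a proper subvariety, because $B_\bg\ne0$. Let $W_j\subseteq(g=0)$ be the union of those $Z_i$ for which $S_i=H$. The support over $K$ of $\pi^ju\in(\cM_0/\cM_1)_R$ is then the base change of $W_j$.

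\begin{lemma}\label{lm:mult}
The multiplicity of $\pi$ in $b^{<n}_\bg$ is the least $j$ such that $W_j$ is empty or has codimension at least $n$.
\end{lemma}

\begin{proof}
Let $\beta\in\C[\bs]$ be prime to $\pi$. The support of $\beta\pi^ju$ in $V$ contains $W_j$. It equals $W_j$ when $\beta$ is a high power of a polynomial that vanishes on every $S_i\ne H$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(1)}
Setting $x_0=1$ identifies the space of maps $\phi$ with the space $P$ of Section \ref{sec:exact}. The algorithm of Oaku and Takayama \cite{OT} computes generators of a Bernstein-Sato ideal by finitely many field operations and zero tests on the coefficients. Run it on the generic tuple $\bff$ over $\C(P)$. Away from the zeros and poles of the finitely many nonzero rational functions that occur, the resulting generators specialize to generators of $B_{\bg\circ\phi}$. So it suffices to treat the generic tuple, one hyperplane $H$ at a time.

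Let $m$ be the multiplicity of $\pi$ in $b^{<n}_\bg$. If $H=(\lambda_k=0)$ for some $n\le k<n+d$, put $\eta=1$. Otherwise put $\eta=0$ and $k=n$. In both cases $\lambda_kR=\pi^\eta R$. We must show that $\pi^{m+\eta}$ divides every $b\in B_\bff$, and we may assume that $m+\eta\ge1$. Define
\[
\cN=\frac{\cM_R}{\pi^\eta\cM_{1,R}+\pi^{m+\eta}\cM_{0,R}},
\qquad
w=[\pi^{m+\eta-1}\bg^\bs]\in\cN .
\]
Then $\cN$ is a module over the Weyl algebra over $K$, and $\pi w=0$.

\emph{The section $w$ is visible.} Suppose first that $m\ge1$. Outside $W_m$ we have $\pi^m\cM_{0,R}\subseteq\cM_{1,R}$, so there $\cN=\cM_R/\pi^\eta\cM_{1,R}$. Multiplication by $\pi$ is injective on $\cM_R$. Hence, outside $W_m$, the support of $w$ is that of $\pi^{m-1}u$, namely $W_{m-1}$. By Lemma \ref{lm:mult}, $W_m$ has codimension at least $n$, while $W_{m-1}$ has codimension between $1$ and $n-1$. So Lemma \ref{lm:vis} applies.

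Suppose next that $m=0$, so that $\eta=1$. Then $w$ maps to $\bg^\bs$ in the quotient $\cM_R/\pi\cM_R=K[z,g^{-1}]\bg^\bs$. Choose an irreducible factor $\rho$ of $g$, and renumber so that $\rho$ involves $z_1$. The exponent of $\rho$ in $\bg^\bs$ is $\kappa=\sum_i\mathrm{ord}_\rho(g_i)s_i$, viewed in $R/\pi R=K$. Since $H$ contains a point with all coordinates negative, $\kappa\notin\Z_{\ge0}$. Thus $(\partial_1^j\bg^\bs)/\bg^\bs$ has a pole of order exactly $j$ along $\rho=0$. It follows that no nonzero element of $K[\partial_1,z_2,\dots,z_N]$ kills $w$. So $w$ is visible with $c=1$.

\emph{Conclusion.} Suppose that some $b\in B_\bff$ is not divisible by $\pi^{m+\eta}$. Multiply it by a power of $\pi$ and by a nonzero element of $\C[P]$. We may then assume that
\[
b=\pi^{m+\eta-1}b',\qquad b'\in\C[P][\bs],\qquad \pi\nmid b',
\]
and that the congruence of Lemma \ref{lm:euler} has coefficients in $\C[P]$. That congruence is now a relation in
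\[
\C[P][x',f^{-1},\bs]\bff^\bs=\Psi^*\cM .
\]
Map it to $\Psi^*\cN$. Its right side vanishes, because $\lambda_k\bg^{\bs+\one}$ is zero in $\cN$. Since $\pi w=0$, its left side becomes $\Delta\otimes w$, where $\Delta=b'|_{\pi=0}$ is a nonzero element of $K[P]$. So $\Delta\otimes w$ is exact, contrary to Corollary \ref{cor:key}. \qed

\subsection{Proof of Theorem \ref{thm:main}(2)}
Put $X^*=X\setminus\{0\}$. The evaluation map $P\times X^*\to V$ is smooth, since for fixed $x$ it is linear and surjective. Generic smoothness therefore gives the following.

\begin{lemma}\label{lm:bertini}
Given finitely many morphisms from smooth varieties to $V$, a general $\phi$ is transversal to all of them on $X^*$. In particular, if $\Sigma\subseteq V$ is closed, $\C^*$-stable and of codimension at least $n$, then $\phi(X^*)\cap\Sigma=\emptyset$ for general $\phi$.
\end{lemma}

For the last assertion, note that $\phi^{-1}(\Sigma)\cap X^*$ is finite and $\C^*$-stable, hence empty.

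Let $\Sigma_0\subseteq V$ be the union of the supports of $bu$, where $b$ runs over a finite set of generators of $B^{<n}_\bg$. This set is closed, $\C^*$-stable and of codimension at least $n$. Choose $\phi$ such that $\phi|_{X^*}$ avoids $\Sigma_0$ and is transversal to the strata in the definition of holonomicity.

We claim that, on $X^*$, the pullback $\phi^*v$ of every local section $v$ of $\cM_1$ lies in $\shD_X[\bs]\bff^{\bs+\one}$. Let $F_j\subseteq\cM_1$ be obtained by applying to $\bg^{\bs+\one}$ the operators of order at most $j$, where $\bs$ has order zero. The claim is clear for $F_0$. A logarithmic vector field $\theta$ preserves $F_0$, and hence, by taking commutators, every $F_j$. By transversality, near a point of $X^*$ we can write
\[
\phi^*\partial_i=d\phi(\vartheta)+\sum_tp_t\,\phi^*\theta_t,
\]
with $\vartheta$ a vector field on $X$, regular functions $p_t$, and logarithmic fields $\theta_t$. Then
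\[
\phi^*(\partial_iv)=\vartheta(\phi^*v)+\sum_tp_t\,\phi^*(\theta_tv),
\]
and the claim follows by induction on $j$.

Let $b\in B^{<n}_\bg$. By the claim, the class of $b\,\bff^\bs$ modulo $\shD_X[\bs]\bff^{\bs+\one}$ is supported at the origin. It is therefore killed by all monomials of some degree $j$. The Euler field $E$ satisfies $E\bff^\bs=(\bd\cdot\bs)\bff^\bs$ and
\[
\sum_{|\alpha|=j}\frac{j!}{\alpha!}\,\partial_x^\alpha x^\alpha=(E+n)(E+n+1)\cdots(E+n+j-1).
\]
Hence $b\,\lambda_n\cdots\lambda_{n+j-1}\in B_\bff$. Applying this to generators of $B^{<n}_\bg$, we find that $b_\bff$ divides $b^{<n}_\bg\lambda_n\cdots\lambda_{n+j-1}$ for large $j$. Together with part (1), this proves part (2). \qed

\section{Zeta functions}\label{sec:zeta}

\subsection{A log resolution of $\bff$}\label{ss:res}
Let $Y\to V$ be a $\C^*$-equivariant log resolution of $g$ which is an isomorphism over $g\ne0$. By Lemma \ref{lm:bertini}, a general $\phi$ is transversal on $X^*$ to $Y\to V$ and to the maps from all intersections of the $E_i$. Thus $Y\times_VX^*\to X^*$ is a log resolution of $f|_{X^*}$, with the same numerical data $(\ba_i,\nu_i)$. Being equivariant, it descends to $\PP^{n-1}$.

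The blowup of $X$ at the origin is a line bundle over $\PP^{n-1}$. Pulling back to it, we obtain a log resolution of $f$ on $X$. It has one new divisor, the full preimage of the origin, with data $(\bd,n)$. Consequently $Z^\mot_\bff|_{X^*}=\phi^*Z^\mot_\bg$, and
\begin{align}
Z_{\bff,0}&=\frac1{\lambda_n}\int_{[x]\in\PP^{n-1}}Z_{\bg,\phi(x)}\,d\chi,\label{eq:top}\\
Z^\mot_\bff\big|_0&=\frac{\LL^{-n}T^\bd}{1-\LL^{-n}T^\bd}\int_{X^*}\phi^*Z^\mot_\bg .\label{eq:mot}
\end{align}
The first integral is taken with respect to the Euler characteristic, and the second denotes the pushforward to a point.

\subsection{Proof of Theorem \ref{thm:smc}}
The set of points where the conjecture fails for $\bg$ is $\C^*$-stable, and its closure has codimension at least $n$. By Lemma \ref{lm:bertini}, we may assume that $\phi(X^*)$ avoids both this closure and $\Sigma_0$. For $z\notin\Sigma_0$, the polynomial $b_{\bg,z}$ divides $b^{<n}_\bg$.

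By \eqref{eq:top}, $\lambda_nZ_{\bff,0}$ is a finite integral combination of functions $Z_{\bg,z}$ with $z\in\phi(X^*)$. Under hypothesis (b), it follows that $\lambda_nb^{<n}_\bg Z_{\bff,0}$ is a polynomial. Under hypothesis (a), it follows that $\lambda_nb^{<n}_\bg$ vanishes on every polar hyperplane of $Z_{\bff,0}$. In the situation of part (2), Lemma \ref{lm:bertini} and \eqref{eq:mot} show in the same way that $Z^\mot_\bff$ is bounded by $\lambda_nb^{<n}_\bg$. In each case we conclude by Theorem \ref{thm:main}(1), which shows that the product $\lambda_nb^{<n}_\bg$ divides $b_\bff$. \qed

\subsection{Proof of Corollary \ref{cor:det}}
Let $g$ be the generic determinant, symmetric determinant or Pfaffian. It is holonomic, since it is a semi-invariant of a group acting with finitely many orbits. Near a point of corank $j$ (corank $2j$ for the Pfaffian), $g$ is a unit times the same invariant with $m$ replaced by $j$. By the Cayley identities (see \cite{CSS}), the local $b$-function there is $\prod_{i=1}^j(s+\beta_i)$, where $\beta_i=i$, $(i+1)/2$ or $2i-1$ respectively. This stratum has codimension $j\beta_j$. Hence $b^{<n}_g=b^\circ$, and Theorem \ref{thm:main}(2) gives the formula for $b_f$.

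Blowing up the rank loci in order of increasing dimension gives an equivariant log resolution of $g$ \cite{Vai,Tha}. Its divisors have data $(i,i\beta_i)$ for $1\le i\le m$, and the $i$-th lies over the closure of the $i$-th stratum. Only those with $i\beta_i<n$ occur in the resolution of \S\ref{ss:res}. So the product of $a_is+\nu_i$ over all divisors of that resolution divides $b^\circ(s)(s+n/d)$, and therefore divides $b_f$. Both assertions about zeta functions follow. \qed

\end{document}
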